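\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\n}{\nabla}\newcommand{\mf}{\mathfrak}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[K\"ahler-like Manifolds with Semipositive Chern--Ricci Curvature]{A Decomposition Theorem for K\"ahler-like Manifolds\\ with Semipositive Chern--Ricci Curvature}
\author{Claude}
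\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian metric is K\"ahler-like if its Chern curvature has the symmetries of a K\"ahler curvature tensor. We determine the universal covers of all compact K\"ahler-like manifolds with semipositive Chern--Ricci form. Each of them is the product of a compact K\"ahler manifold and a principal Seifert bundle of complex Lie groups over a compact hyperk\"ahler orbifold. The bundle has a holomorphic connection with parallel central curvature, and the periods of this curvature form a lattice. The result contains both the Cheeger--Gromoll decomposition of compact K\"ahler manifolds and Boothby's description of Chern flat manifolds. The proof rests on an integral identity which forces the torsion to be parallel.
\end{abstract}
\maketitle

\section{Introduction \& Background}

Semipositivity of the Ricci curvature tends to separate a compact manifold into a flat part and a part which stays compact in every covering. For K\"ahler manifolds this takes the following form.

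\begin{theorem}[Cheeger--Gromoll \cite{CG}]\label{thm:CG}
The universal cover of a compact K\"ahler manifold of semipositive Ricci curvature is holomorphically isometric to $Y\times\C^k$, where $Y$ is compact.
\end{theorem}

Together with Yau's theorem \cite{Yau}, this splitting underlies the Beauville--Bogomolov decomposition \cite{Be} and its extension to semipositive anticanonical bundles by Demailly, Peternell and Schneider \cite{DPS}. In Hermitian geometry, already the flat part is richer.

\begin{theorem}[Boothby \cite{Bo}]\label{thm:Bo}
The universal cover of a compact Hermitian manifold with flat Chern connection is a complex Lie group with an invariant metric.
\end{theorem}

The manifolds in both theorems are \emph{K\"ahler-like} in the sense of Yang and Zheng \cite{YZ}: their Chern curvature has all the K\"ahler symmetries. The same condition for other canonical connections was studied by Angella, Otal, Ugarte and Villacampa \cite{AOUV}, and turned out to be very rigid. For the Bismut connection it forces the torsion to be parallel, by a theorem of Zhao and Zheng \cite{ZZ}. For the Gauduchon connections other than those of Chern and Bismut it forces a compact manifold to be K\"ahler, by a theorem of Lafuente and Stanfield \cite{LS}.

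For the Chern connection the classification problem is open. Compact K\"ahler-like manifolds are balanced \cite{YZ}, and the algebra defined by their torsion was recently investigated by Lin and Ren \cite{LR}. More is known if one assumes that the torsion is parallel. In particular, Ni and Zheng \cite{NZ} proved that a compact Hermitian manifold with parallel Chern torsion \emph{and} curvature is covered by the product of a complex Lie group and a Hermitian symmetric space; see also the recent work of Ni \cite{Ni} on holonomy and parallel torsion. However, the torsion of a compact K\"ahler-like manifold need not be parallel (Remark~\ref{rem:sharp}). This leads to the following question.

\begin{question}\label{q}
Which compact K\"ahler-like manifolds have semipositive Chern--Ricci form $\rho$? In particular, which ones are Chern--Ricci flat?
\end{question}

Two standard tools do not apply directly. The inequality $\rho\ge0$ does not give a sign to the Riemannian Ricci curvature, as compact quotients of $SL_2(\C)$ show. Moreover, the torsion has indices of both variances, so $\rho$ enters its Bochner formula with both signs. The naive common generalization of Theorems~\ref{thm:CG} and~\ref{thm:Bo} is in fact false: the Lie group can be twisted over a hyperk\"ahler base (Example~\ref{ex:K3}). We answer Question~\ref{q} in all dimensions by showing that this is the only new phenomenon.

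\begin{theorem*}[Theorem~\ref{thm:main}]
A compact Hermitian manifold is K\"ahler-like with $\rho\ge0$ if and only if its universal cover is holomorphically isometric to a product $Y\times P$. Here $Y$ is a compact K\"ahler manifold of semipositive Ricci curvature, and $P$ is a Hermitian manifold with the following properties:
\begin{enumerate}
\item[(i)] a connected complex Lie group $G$ acts on $P$ effectively, properly, holomorphically and isometrically with finite stabilizers, and $X=P/G$, with the quotient metric, is a compact K\"ahler orbifold;
\item[(ii)] the tangent bundle to the orbits has a $G$-invariant holomorphic unitary frame;
\item[(iii)] the orthogonal complement to the orbits is a holomorphic connection. Its curvature $\Theta$ is a parallel $(2,0)$-form on $X$ with values in the center of $\mf g=\operatorname{Lie}(G)$, and $\ell\circ\Theta$ is nondegenerate for some $\ell\in\mf g^*$.
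\end{enumerate}
\end{theorem*}

By (iii), the orbifold $X$ is hyperk\"ahler. Any of $Y$, $X$, $G$ may be a point. The twisting is subject to an arithmetic constraint (Proposition~\ref{prop:periods}). For instance, every threefold as in the theorem which is neither K\"ahler nor Chern flat comes from a K3 surface of Picard number $20$ (Corollary~\ref{cor:three}). Our hypothesis concerns the Chern--Ricci form of the K\"ahler-like metric itself. We do not treat the weaker assumption that $-K_M$ admits some semipositive metric, nor the classification without a sign condition.

The proof has three ingredients.
\begin{enumerate}
\item[1.] On a compact K\"ahler-like manifold, the term of the wrong sign in the Bochner formula for the torsion has zero integral. Hence $\rho\ge0$ makes the torsion parallel (Theorem~\ref{thm:bochner}).
\item[2.] The holonomy of the Chern connection brings a parallel torsion to a normal form (Proposition~\ref{prop:normal}). This step is in the spirit of \cite{NZ,Ni}, and we include a full proof without claiming novelty for it. Ustinovskiy's torsion-twisted connection \cite{Us} then produces the group $G$.
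\item[3.] The Cheeger--Gromoll argument, run transversally to the orbits, shows that the closure of $G$ acts cocompactly. The strong maximum principle then shows that $G$ is closed (Lemma~\ref{lem:compact} and Proposition~\ref{prop:closed}).
\end{enumerate}

Section~\ref{sec:not} fixes conventions. Section~\ref{sec:bochner} contains the integral identity, and Section~\ref{sec:parallel} treats parallel torsion. Examples, the main theorem and its consequences are in Section~\ref{sec:main}.

\section{Notations}\label{sec:not}

Manifolds are connected. Let $(M,g)$ be a Hermitian manifold of complex dimension $n$, with Chern connection $\n$, torsion $T$ and curvature $R$:
\[
T(X,Y)=\n_XY-\n_YX-[X,Y],\qquad R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}.
\]
The torsion has no $(1,1)$-part, and we regard it as a section of $\Lambda^{2,0}\otimes T^{1,0}M$. The curvature has type $(1,1)$. Components are taken in a unitary frame $e_1,\dots,e_n$, and repeated indices are summed:
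\[
T(e_i,e_j)=T^k_{ij}e_k,\qquad R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l),\qquad \rho_{i\bar j}=R_{i\bar jk\bar k}.
\]
The Chern--Ricci form $\rho$ is closed. The Bianchi identities \cite[Ch.~III, Thm.~5.3]{KN} read
\begin{gather}
\sum_{\rm cyc}R(X,Y)Z=\sum_{\rm cyc}\bigl(T(T(X,Y),Z)+(\n_XT)(Y,Z)\bigr),\label{eq:B1}\\
\sum_{\rm cyc}\bigl((\n_XR)(Y,Z)+R(T(X,Y),Z)\bigr)=0.\label{eq:B2}
\end{gather}
In particular, $\n_{\bar j}T^l_{ik}=R_{k\bar ji\bar l}-R_{i\bar jk\bar l}$.

\begin{definition}
The metric $g$ is \emph{K\"ahler-like} if $R_{i\bar jk\bar l}=R_{k\bar ji\bar l}$, or, equivalently, if $T$ is holomorphic.
\end{definition}

By conjugation, a K\"ahler-like curvature tensor is also symmetric in its barred indices, so $R_{m\bar mk\bar l}=\rho_{k\bar l}$.

We write $\Delta u=\n_m\n_{\bar m}u$ for the Chern Laplacian. A holomorphic section $s$ of a Hermitian holomorphic bundle with curvature $F$ satisfies the Bochner formula
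\begin{equation}\label{eq:KW}
\Delta|s|^2=|\n s|^2-\langle F_{m\bar m}s,s\rangle .
\end{equation}

We will also use the \emph{torsion-twisted connection}
\begin{equation}\label{eq:twisted}
\n^T_XY=\n_XY-T(X,Y)=\n_YX+[X,Y].
\end{equation}

\begin{proposition}[Ustinovskiy {\cite[\S3]{Us}}]\label{prop:Us}
On any Hermitian manifold the following hold.
\begin{enumerate}
\item[(a)] A $(1,0)$-vector field $\zeta$ is $\n^T$-parallel if and only if it is holomorphic and both its real and imaginary parts are Killing fields.
\item[(b)] The curvature $R^T$ of $\n^T$ on $T^{1,0}M$ has no $(0,2)$-part, and for $x,y,\zeta\in T^{1,0}M$
\[
R^T(x,\bar y)\zeta=R(\zeta,\bar y)x,\qquad R^T(x,y)\zeta=(\n_\zeta T)(x,y).
\]
\end{enumerate}
\end{proposition}

\section{An Integral Identity for the Torsion}\label{sec:bochner}

In this section $(M,g)$ is compact and K\"ahler-like. We first recall why $g$ is balanced.

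\begin{lemma}[Yang--Zheng \cite{YZ}]\label{lem:bal}
The form $\eta_i=T^k_{ik}$ vanishes, and $\int_M\n_iV^i=0$ for every $(1,0)$-vector field $V$.
\end{lemma}

\begin{proof}
In holomorphic coordinates $\partial_i\log\det g=\Gamma^k_{ik}$, whereas $\n_kV^k=\partial_kV^k+\Gamma^k_{ki}V^i$. So the divergence of $V$ equals $\n_iV^i+\eta(V)$. Take $V^i=\overline{\eta_i}$. Since $\eta$ is holomorphic, $\n_iV^i=0$, and the divergence theorem gives $\int_M|\eta|^2=0$. Both claims follow.
\end{proof}

Denote the eigenvalues of $\rho$ by $r_1,\dots,r_n$. Below, sums involving the $r_i$ are computed at each point in a unitary frame diagonalizing $\rho$. They are full contractions of $\rho\otimes T\otimes\overline T$, hence smooth functions.

\begin{lemma}\label{lem:zero}
We have $\displaystyle\int_M\sum_{i,j,k}r_k|T^k_{ij}|^2=0$.
\end{lemma}

\begin{proof}
The equation $\partial\rho=0$ says that
\[
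\n_i\rho_{j\bar k}-\n_j\rho_{i\bar k}=-T^p_{ij}\rho_{p\bar k}.
\]
Consider the vector field $V^i=\rho_{j\bar k}\overline{T^k_{ij}}$. As $T$ is holomorphic, all $(1,0)$-derivatives of $\overline T$ vanish. Using skew-symmetry in $i,j$, we get
\[
\n_iV^i=\tfrac12(\n_i\rho_{j\bar k}-\n_j\rho_{i\bar k})\overline{T^k_{ij}}=-\tfrac12\sum_{i,j,k}r_k|T^k_{ij}|^2 .
\]
Now apply Lemma~\ref{lem:bal}.
\end{proof}

\begin{theorem}\label{thm:bochner}
On a compact K\"ahler-like manifold,
\begin{equation}\label{eq:main}
\int_M|\n T|^2+\int_M\sum_{i,j,k}(r_i+r_j)|T^k_{ij}|^2=0 .
\end{equation}
In particular, if $r_i+r_j\ge0$ everywhere for all $i\ne j$, then $\n T=0$.
\end{theorem}

\begin{proof}
Since $R_{m\bar mk\bar l}=\rho_{k\bar l}$, the traced curvature of $\Lambda^{2,0}\otimes T^{1,0}M$ multiplies the component $T^k_{ij}$ by $r_k-r_i-r_j$. Formula \eqref{eq:KW} for the holomorphic section $T$ gives
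\[
\Delta|T|^2=|\n T|^2+\sum_{i,j,k}(r_i+r_j-r_k)|T^k_{ij}|^2 .
\]
The left side integrates to zero by Lemma~\ref{lem:bal}. The term containing $r_k$ integrates to zero by Lemma~\ref{lem:zero}.
\end{proof}

\section{Geometry of Parallel Torsion}\label{sec:parallel}

In this section $(M,g)$ is a compact Hermitian manifold with $\n T=0$. It is K\"ahler-like, since $T$ is holomorphic. No sign is imposed on $\rho$. We work on the universal cover $\widetilde M$, which is complete and has bounded curvature.

The holonomy group of $\n$ on $\widetilde M$ is connected and unitary. Hence there is an orthogonal decomposition into parallel, and thus holomorphic, subbundles
\[
T^{1,0}\widetilde M=E_0\oplus E_1\oplus\dots\oplus E_r.
\]
Here $E_0$ is spanned by the parallel vector fields, and the holonomy acts irreducibly and nontrivially on each $E_a$ with $a\ge1$.

The value $R(x,\bar y,z,\bar w)$ vanishes if $z$ and $w$ lie in different summands, or if one of them lies in $E_0$. By the K\"ahler symmetries, for vectors taken from the summands it vanishes unless all four lie in the same $E_a$ with $a\ge1$. Thus $R=\sum_{a\ge1}R_a$, where $R_a$ is supported on $E_a$. By the Ambrose--Singer theorem \cite{AS}, the holonomy algebra is a direct sum $\bigoplus_{a\ge1}\mf{hol}_a$, in which $\mf{hol}_a$ acts irreducibly and nontrivially on $E_a$ and trivially on the other summands. In particular, $R_a\not\equiv0$.

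\begin{proposition}\label{prop:normal}
The torsion has the form
\[
T=T_0+\sum_{a\in A}\Omega_a\otimes z_a,\qquad A\subset\{1,\dots,r\}.
\]
Here $T_0\colon\Lambda^2E_0\to E_0$ is a Lie bracket, $\Omega_a$ is a parallel nondegenerate $2$-form on $E_a$, and $z_a$ is a nonzero parallel section of $E_0$ with $T(z_a,\cdot)=0$.
\end{proposition}

\begin{proof}
The tensor $T$ is invariant under each $\mf{hol}_a$, which has no invariant vectors in $E_a$ or $E_a^*$. So the component $E_a\otimes E_b\to E_c$ of $T$ vanishes whenever some nonzero label occurs exactly once among $a,b,c$. Besides $T_0$, there remain the components
\[
E_0\otimes E_a\to E_a,\qquad \Lambda^2E_a\to E_a,\qquad \Lambda^2E_a\to E_0\qquad(a\ge1).
\]
Also, $T$ satisfies the Jacobi identity, by the $(3,0)$-part of \eqref{eq:B1}. We examine the three components in turn.

(1) Let $\xi$ be a parallel section of $E_0$. By Schur's lemma, $T(\xi,x)=\lambda x$ for $x\in E_a$, with a constant $\lambda$. Apply \eqref{eq:B2} to $\xi,x,\bar y$ with $x,y\in E_a$. Since $\xi$ is parallel and $R(\xi,\cdot)\equiv0$, we obtain $\n_\xi R_a=-\lambda R_a$. The tensor $R_a$ is real, so
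\[
(\xi+\bar\xi)\,|R_a|^2=-4\operatorname{Re}\lambda\,|R_a|^2 .
\]
The field $\xi+\bar\xi$ has constant length, hence is complete. The function $|R_a|^2$ is bounded and not identically zero. Therefore $\operatorname{Re}\lambda=0$. Replacing $\xi$ by $\sqrt{-1}\,\xi$, we get $\lambda=0$.

(2) By (1), the component $t\colon\Lambda^2E_a\to E_a$ satisfies the Jacobi identity on its own. The algebra $\mf{hol}_a$ acts on a fiber $(E_a,t)$ by derivations, so it preserves the radical and the derived algebra. By irreducibility, either $t=0$ or $(E_a,t)$ is semisimple. Suppose the latter, and let $k$ be the Killing form. For fixed $w$, the expression
\[
k(R(x,\bar w)y,z),\qquad x,y,z\in E_a,
\]
is symmetric in $x,y$. It is skew in $y,z$, because $R(x,\bar w)$ is a derivation. A trilinear form with these two symmetries is zero. This holds at every point, so $R_a\equiv0$, a contradiction. Thus $t=0$.

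(3) By Schur's lemma, the invariant bilinear forms on $E_a$ form a space of dimension at most one, and a nonzero one is nondegenerate. So the component $\Lambda^2E_a\to E_0$ is either zero or of the form $\Omega_a\otimes z_a$. For $x,y\in E_a$ and $\xi\in E_0$, the Jacobi identity and (1) give $\Omega_a(x,y)T(z_a,\xi)=0$. Together with (1), this shows that $T(z_a,\cdot)=0$.
\end{proof}

Set $E_+=\bigoplus_{a\in A}E_a$, and let $E_Y$ be the sum of the remaining $E_a$ with $a\ge1$.

\begin{lemma}\label{lem:product}
There is a holomorphic isometry $\widetilde M\simeq Y\times P$ with $T^{1,0}Y=E_Y$ and $T^{1,0}P=E_0\oplus E_+$. The factor $Y$ is K\"ahler and has no nonzero parallel vector fields, and $P$ is Chern--Ricci flat. The group $\pi_1(M)$ acts cocompactly on each factor by holomorphic isometries.
\end{lemma}

\begin{proof}
The tensor $g(T(\cdot,\cdot),\cdot)$ vanishes if any argument lies in $E_Y\oplus\overline{E_Y}$. The same is then true for the difference between $\n$ and the Levi-Civita connection. So the two connections agree on sections of $E_Y$, and also in the directions of $E_Y\oplus\overline{E_Y}$. The de Rham theorem gives a Riemannian product $Y\times P$. The agreement of the connections shows that the complex structure is a product as well, and that $Y$ is K\"ahler. Parallel vector fields lie in $E_0$, so $Y$ has none.

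The bundle $E_0$ is flat, and $E_+$ has the parallel nondegenerate $2$-form $\sum\Omega_a$. So $\rho=0$ on $P$.

Finally, the $E_a$ with $a\ge1$ are pairwise non-isomorphic holonomy modules. Hence deck transformations permute them, and preserve $E_0$, $E_+$ and $E_Y$. They therefore act factorwise, and cocompactness passes to the factors.
\end{proof}

From now on we work on $P$. The torsion takes values in $E_0$. Hence $E_0$ is integrable and is preserved by $\n^T$. By Proposition~\ref{prop:Us}(b), the connection $\n^T$ is flat on $E_0$. As $P$ is simply connected, $E_0$ is trivialized by the space
\[
\mf g=\{\zeta\in\Gamma(E_0)\mid \n^T\zeta=0\}.
\]
By Proposition~\ref{prop:Us}(a), this is a complex Lie algebra of holomorphic Killing fields. They are complete, since $P$ is complete. Let $G$ be the connected Lie subgroup of the isometry group of $P$ which they generate. It is a complex Lie group acting holomorphically with discrete stabilizers, and its orbits are the leaves of $E_0$. For a $\n$-parallel field $\xi$, formula \eqref{eq:twisted} gives
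\begin{equation}\label{eq:commute}
[\xi,\zeta]=\n^T_\xi\zeta-\n_\zeta\xi=0,\qquad\zeta\in\mf g.
\end{equation}
So $G$ preserves every $\n$-parallel vector field.

Let $\pi$ be a local holomorphic submersion whose fibers are pieces of orbits. Since $G$ acts by isometries, the metric on $E_+$ descends to the base, and $d\pi$ is a holomorphic isometry from $E_+$ to the pull-back of its tangent bundle. Thus $\n|_{E_+}$ is the pull-back of the Chern connection of the base. The torsion of the latter is the $E_+$-component of $T$, which is zero. Consequently,
\begin{equation}\label{eq:transverse}
\text{the local quotients are Ricci-flat K\"ahler, and }\ \Delta(u\circ\pi)=(\Delta u)\circ\pi .
\end{equation}

We do not yet know that the orbits are closed. Let $H$ be the closure of $G$ in the isometry group of $P$.

\begin{lemma}\label{lem:compact}
The space $Q=P/H$ is compact.
\end{lemma}

\begin{proof}
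We adapt the proof of the splitting theorem \cite{CG}, in the form given by Eschenburg and Heintze \cite{EH}. With the distance between orbits, $Q$ is a proper geodesic space. The action of $\pi_1(M)$ on $P$ preserves $\mf g$, so it descends to a cocompact isometric action on $Q$. Suppose that $Q$ is not compact. Translating the midpoints of longer and longer segments into a fixed compact set, we obtain a line $c\colon\R\to Q$. Its Busemann functions
\[
b_\pm(p)=\lim_{t\to\infty}\bigl(d_Q(Hp,c(\pm t))-t\bigr)
\]
are $H$-invariant and $1$-Lipschitz on $P$. Moreover $b_++b_-\ge0$, with equality over $c$.

We claim that $\Delta b\le0$ in the barrier sense for $b=b_\pm$. Fix $p\in P$. A limit of shortest geodesics from $p$ to the orbits $c(\pm t)$ is a unit speed geodesic $\gamma$ with $b(\gamma(s))=b(p)-s$ for $s\ge0$. It projects isometrically to $Q$. In particular, it is embedded and orthogonal to the $G$-orbits.

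Fix $s>0$. Choose a thin submanifold $\Sigma\subset P$ which contains $\gamma([0,s+1])$ and is everywhere complementary to the $G$-orbits. Let $m=\dim_\R\Sigma$. Give $\Sigma$ the metric of the local quotients, which is Ricci-flat by \eqref{eq:transverse}. Short curves in a local quotient have horizontal lifts of the same length, so the map $\Sigma\to Q$ does not increase lengths. It follows that $\gamma|_{[0,s+1]}$ is a minimizing geodesic of $\Sigma$. Hence no point of $\gamma([0,s))$ is conjugate to $\gamma(s)$ in $\Sigma$.

For $x\in\Sigma$ near $p$, let $f(x)$ be the length of the geodesic of $\Sigma$ from $\gamma(s)$ to $x$ which is close to $\gamma$. The function $f$ is smooth, and by Laplacian comparison its Riemannian Laplacian at $p$ is at most $(m-1)/s$. Furthermore,
\[
b(x)\le b(\gamma(s))+f(x),
\]
with equality at $p$. Extend $f$ to a neighborhood of $p$ in $P$, keeping it constant along the local orbits. The inequality persists, and by \eqref{eq:transverse} we obtain a smooth upper barrier for $b$ whose Chern Laplacian at $p$ is at most $(m-1)/(2s)$. As $s$ is arbitrary, the claim follows.

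Calabi's strong maximum principle \cite{Ca} now gives $b_++b_-\equiv0$. Thus, on each local quotient, $b_+$ is both subharmonic and superharmonic in the barrier sense. It is therefore smooth and harmonic, and its gradient has unit length. The local quotients are Ricci-flat, so the Riemannian Bochner formula shows that this gradient is parallel. Its $(1,0)$-part lifts to a nonzero $\n$-parallel section of $E_+$. This contradicts the definition of $E_0$.
\end{proof}

\begin{proposition}\label{prop:closed}
We have $G=H$. Consequently, $G$ acts on $P$ properly, with finite stabilizers and compact quotient.
\end{proposition}

\begin{proof}
The group $H$ is a connected Lie group of holomorphic isometries. By continuity, it preserves $E_0$, $E_+$, $\mf g$ and every $\n$-parallel field. Identify its Lie algebra $\mf h$ with a real Lie algebra of holomorphic $(1,0)$-fields. Since $\mf g$ is an ideal in $\mf h$, the group $G$ acts trivially on $\mf h/\mf g$. By continuity, so does $H$.

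Take $\kappa\in\mf h$, and let $\kappa_+$ be its $E_+$-component. This is a holomorphic section. It is $H$-invariant, because $\kappa$ is $H$-invariant modulo $\mf g\subset\Gamma(E_0)$. By Lemma~\ref{lem:compact}, the function $|\kappa_+|^2$ attains its maximum. Since $R_{m\bar mk\bar l}=\rho_{k\bar l}=0$ on $P$, formula \eqref{eq:KW} gives
\[
\Delta|\kappa_+|^2=|\n\kappa_+|^2 .
\]
By the strong maximum principle, $\kappa_+$ is parallel, and hence zero. So $\kappa$ is a section of $E_0$.

It remains to check that $\n^T\kappa=0$. For a $\n$-parallel field $\xi$ we have $\n^T_\xi\kappa=[\xi,\kappa]=0$. For a local holomorphic section $x$ of $E_+$, the vector $\n^T_x\kappa=\n_\kappa x+[x,\kappa]$ lies in $E_+$, since both $\n$ and $H$ preserve $E_+$. It also lies in $E_0$, since $\n^T$ preserves $E_0$. So it vanishes. The $(0,1)$-derivatives vanish because $\kappa$ is holomorphic. Thus $\mf h=\mf g$ and $G=H$.

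A closed group of isometries acts properly. Its stabilizers are compact, and here they are also discrete.
\end{proof}

\section{Geometry of Semipositive Chern--Ricci Curvature}\label{sec:main}

We begin with the spaces which replace the factor $\C^k$ of Theorem~\ref{thm:CG}.

\begin{definition}
A \emph{model space} is a simply connected Hermitian manifold $P$ with properties (i)--(iii) of the theorem in the introduction.
\end{definition}

\begin{example}[Complex Lie groups]
A simply connected complex Lie group with a left-invariant metric, acting on itself by left translations, is a model space. Here $X$ is a point.
\end{example}

\begin{example}[Elliptic bundles over K3 surfaces]\label{ex:K3}
We use the torus bundle construction of Calabi and Eckmann, as in Goldstein--Prokushkin \cite{GP}, with curvature of type $(2,0)$. Let $X$ be a K3 surface of Picard number $20$, with holomorphic symplectic form $\Omega$ and a Ricci-flat K\"ahler form $\omega_X$. The transcendental lattice has rank two, so the periods of $\Omega$ form a lattice $\Lambda\subset\C$.

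The class $[\Omega]\in H^2(X,\Lambda)$ defines a principal $\C/\Lambda$-bundle $\pi\colon P\to X$ with a connection form $\theta$ such that $d\theta=\pi^*\Omega$. Declaring $\theta$ to be of type $(1,0)$ gives an integrable complex structure for which $\pi$ and $\theta$ are holomorphic. The manifold $P$ is simply connected, because $\pi_2(X)\to\Lambda$ is onto. With the metric
\[
\omega=\pi^*\omega_X+\sqrt{-1}\,\theta\wedge\bar\theta
\]
it is a compact model space. It is not Chern flat. It admits no K\"ahler metric, since the holomorphic form $\theta$ is not closed.
\end{example}

\begin{theorem}\label{thm:main}
For a compact Hermitian manifold $(M,g)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The metric $g$ is K\"ahler-like and $\rho\ge0$.
\item[(b)] The universal cover of $M$ is holomorphically isometric to $Y\times P$, where $Y$ is a compact K\"ahler manifold of semipositive Ricci curvature and $P$ is a model space.
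\end{enumerate}
In this case $\n T=0$. Moreover, $\rho=0$ if and only if $Y$ is Ricci-flat.
\end{theorem}

\begin{proof}
Assume (b). By (ii) and (iii), the bundle $T^{1,0}P$ is the orthogonal holomorphic sum of a trivial Hermitian bundle and the pull-back of $T^{1,0}X$. Hence the Chern curvature of $P$ is the pull-back of the curvature of $X$. By (iii), the K\"ahler orbifold $X$ has a parallel holomorphic symplectic form, so it is Ricci-flat. Therefore $Y\times P$ is K\"ahler-like, and its Chern--Ricci form is pulled back from $Y$. This proves (a) and the last assertion.

Assume (a). By Theorem~\ref{thm:bochner}, the torsion is parallel. Let $\widetilde M=Y\times P$ be the splitting of Lemma~\ref{lem:product}. The K\"ahler manifold $Y$ is complete, has semipositive Ricci curvature, and has a cocompact group of isometries. If it were noncompact, it would contain a line. The splitting theorem \cite{CG} would then give a nonzero parallel vector field, which $Y$ does not have. So $Y$ is compact.

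Let us check that $P$ is a model space. Property (i) follows from Proposition~\ref{prop:closed} and \eqref{eq:transverse}. A $\n$-parallel unitary frame of $E_0$ is holomorphic, and it is $G$-invariant by \eqref{eq:commute}. This is (ii).

The orthogonal complement to the orbits is the holomorphic $G$-invariant subbundle $E_+$. Let $\theta$ be the corresponding holomorphic $\mf g$-valued connection form. The fields $z_a$ of Proposition~\ref{prop:normal} are $\n$-parallel and satisfy $T(z_a,\cdot)=0$. So they lie in $\mf g$, and they are central by \eqref{eq:commute}. For sections $x,y$ of $E_+$, the $E_0$-component of $[x,y]$ is $-T(x,y)$. Hence
\[
\Theta(x,y)=-\theta([x,y])=\sum_{a\in A}\Omega_a(x,y)\,z_a .
\]
This form is parallel and has central values. The form $\ell\circ\Theta$ is nondegenerate as soon as $\ell(z_a)\ne0$ for all $a\in A$. This is (iii).
\end{proof}

\begin{remark}\label{rem:sharp}
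The sign condition cannot be omitted. Pull the bundle of Example~\ref{ex:K3} back to a smooth double cover $X'\to X$ branched along a curve, and replace $\omega_X$ by any K\"ahler form on $X'$. As in the first paragraph of the proof, the resulting compact threefold is K\"ahler-like. Its torsion is the pull-back of $\Omega$ times the vertical vector field. It vanishes exactly over the ramification curve, so it is not parallel.
\end{remark}

The special choice of the K3 surface in Example~\ref{ex:K3} reflects a general constraint.

\begin{proposition}\label{prop:periods}
Let $P$ be a model space, and let $\mf z\subset\mf g$ be the span of the values of $\Theta$. Then $\exp\mf z$ is a compact complex torus in the center of $G$, and the subspace
\[
W=\{[\ell\circ\Theta]\mid \ell\in\operatorname{Hom}_\R(\mf z,\R)\}\subset H^2(X,\R)
\]
is defined over $\Q$.
\end{proposition}

\begin{proof}
A stabilizer acts trivially on the tangent space to the orbit, by (ii). So it acts faithfully on the orthogonal complement, where it preserves a symplectic form. Hence the locus $P^\circ$ on which $G$ acts freely has an analytic complement of complex codimension at least two. It follows that $P^\circ$ and $X^\circ=P^\circ/G$ are simply connected. By the Hurewicz theorem, every class in $H_2(X^\circ,\Z)$ is represented by a sphere.

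Since $\Theta$ has central values, the holonomy of the connection around the boundary of a disk $D$ is $\exp(-\int_D\Theta)$. Viewing a sphere as a disk with constant boundary, we see that the group $\Lambda\subset\mf z$ of periods of $\Theta$ on $X^\circ$ lies in the kernel of $\exp\colon\mf z\to G$. So $\Lambda$ is discrete. Therefore the image of $W$ in $H^2(X^\circ,\R)$ is spanned by integral classes. The restriction $H^2(X,\Q)\to H^2(X^\circ,\Q)$ is injective, because $X$ is a rational homology manifold and $X\setminus X^\circ$ has real codimension at least four. Hence $W$ is defined over $\Q$.

If a real linear functional $\ell$ vanishes on $\Lambda$, then $[\ell\circ\Theta]=0$. An exact parallel form on a compact orbifold is zero, so $\ell$ vanishes on $\mf z$. Thus $\Lambda$ is a lattice of full rank in $\mf z$, and $\exp\mf z$ is a compact complex torus.
\end{proof}

\begin{corollary}
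Let $(M,g)$ be a compact K\"ahler-like manifold of dimension $n$ with $\rho\ge0$. If $\rho$ has rank at least $n-2$ at one point, or if some Chern number of $M$ is nonzero, then $g$ is K\"ahler.
\end{corollary}

\begin{proof}
Suppose that $T\ne0$. In dimension at most two the torsion is determined by its trace $\eta$, which vanishes by Lemma~\ref{lem:bal}. Hence $\dim P\ge3$, and $\rho$ has rank at most $n-3$ everywhere. Also $E_0\ne0$, and the curvature vanishes on contraction with vectors of $E_0$. So every polynomial of top degree in the Chern forms vanishes pointwise.
\end{proof}

\begin{corollary}\label{cor:three}
Let $(M,g)$ be a compact K\"ahler-like threefold with $\rho\ge0$ which is neither K\"ahler nor Chern flat. Then $\rho=0$, the group $\pi_1(M)$ is finite, and $\widetilde M$ is a principal Seifert bundle of elliptic curves over an orbifold whose minimal resolution is a K3 surface of Picard number $20$. Every K3 surface of Picard number $20$ occurs.
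\end{corollary}

\begin{proof}
As in the previous proof, $\dim P\ge3$. So $\widetilde M=P$ and $\rho=0$. The dimension of $X$ is even, and it is nonzero because $g$ is not Chern flat. Thus $\dim X=2$ and $\dim G=1$. By Proposition~\ref{prop:periods}, the group $G$ is an elliptic curve, so $\widetilde M$ is compact.

The surface $X$ has rational double points, a holomorphic symplectic form $\Omega$ and a simply connected smooth locus. Its minimal resolution $S$ is therefore a K3 surface. By Proposition~\ref{prop:periods}, the real and imaginary parts of $[\Omega]$ span a rational plane in $H^2(S,\R)$. The orthogonal complement $H^{1,1}(S,\R)$ of this plane is then rational too, so the Picard number of $S$ is $20$. The last claim is Example~\ref{ex:K3}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} W.~Ambrose, I.~M.~Singer, \emph{A theorem on holonomy}, Trans. Amer. Math. Soc. 75 (1953).
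\bibitem{AOUV} D.~Angella, A.~Otal, L.~Ugarte, R.~Villacampa, \emph{On Gauduchon connections with K\"ahler-like curvature}, Comm. Anal. Geom. 30 (2022).
\bibitem{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem{Bo} W.~M.~Boothby, \emph{Hermitian manifolds with zero curvature}, Michigan Math. J. 5 (1958).
\bibitem{Ca} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958).
\bibitem{CG} J.~Cheeger, D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).
\bibitem{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact K\"ahler manifolds with Hermitian semipositive anticanonical bundle}, Compositio Math. 101 (1996).
\bibitem{EH} J.~Eschenburg, E.~Heintze, \emph{An elementary proof of the Cheeger--Gromoll splitting theorem}, Ann. Global Anal. Geom. 2 (1984).
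\bibitem{GP} E.~Goldstein, S.~Prokushkin, \emph{Geometric model for complex non-K\"ahler manifolds with $SU(3)$ structure}, Comm. Math. Phys. 251 (2004).
\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.
\bibitem{LS} R.~Lafuente, J.~Stanfield, \emph{Hermitian manifolds with flat Gauduchon connections}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
\bibitem{LR} W.~Lin, Y.~Ren, \emph{Torsion algebras of Hermitian manifolds and rigidity}, arXiv:2608.29916.
\bibitem{Ni} L.~Ni, \emph{Hermitian connections and holonomy with parallel torsions}, arXiv:2611.28243.
\bibitem{NZ} L.~Ni, F.~Zheng, \emph{On Hermitian manifolds whose Chern connection is Ambrose--Singer}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{Us} Y.~Ustinovskiy, \emph{On the structure of Hermitian manifolds with semipositive Griffiths curvature}, Trans. Amer. Math. Soc. 373 (2020).
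\bibitem{YZ} B.~Yang, F.~Zheng, \emph{On curvature tensors of Hermitian manifolds}, Comm. Anal. Geom. 26 (2018).
\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).
\bibitem{ZZ} Q.~Zhao, F.~Zheng, \emph{Strominger connection and pluriclosed metrics}, J. Reine Angew. Math. 796 (2023).
\end{thebibliography}
\end{document}
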